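# Minimax rates for the operators of invertible processes in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate, in Hilbert–Schmidt norm, for estimating the entire autoregressive and moving-average sequences of a causal invertible process in a Hilbert space. The operators may decay geometrically or polynomially in the lag. We assume no eigengaps, no commutativity and no independence of the innovations. We also obtain the minimax rate for functional AR($p$) and MA($q$) operators. With eigenvalues of order $k^{-a}$ and smoothness $\beta$, the exponent $\beta/(2\beta+4a+5)$ of Kühnert, Rice and Aue improves to the optimal $\beta/(2\beta+a+1)$.

## 1. Known results

Let $H$ be a real separable infinite-dimensional Hilbert space. We observe $X_1,\dots,X_N$ from a centered process
$$X_t=\sum_{j\ge1}\psi_jX_{t-j}+\varepsilon_t, \tag{1}$$
and wish to estimate $\Psi=(\psi_1,\psi_2,\dots)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm, so that $\|\Psi\|_2^2=\sum_j\|\psi_j\|_2^2$. The operator $x\mapsto\langle v,x\rangle u$ is written $uv^*$. In the following summary, covariance eigenvalues have order $k^{-a}$ and the operators have Sobolev smoothness $\beta$.

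* Kühnert, Rice and Aue [KRA, Theorem 3.1] study a regularized Yule–Walker estimator with $L$ lags and $K$ principal components. They obtain the rate $K^{-\beta}$ under conditions including $K^{\beta+1/2}\Lambda_K^2L^2=O(N^{1/2})$, where $\Lambda_K$ is a reciprocal eigengap. This gives $N^{-\beta/(2\beta+4a+5)}$ for the functional AR(1), or fAR(1), model. They state essentially the same rate for an infinite-order example. They give no lower bound.
* For fAR(1), Caponera and Panaretos [CP] and Zhao [Z] give rates without eigengaps. Zhao's rate is $N^{-b/(2b+2a)}$ with $b=\min(\beta,a)$, so it is never faster than $N^{-1/4}$.
* Mas and Roche [MR] find minimax *prediction* rates for fAR(1). They assume i.i.d. innovations whose covariance $\Sigma$ satisfies $\|\Sigma^{-1/2}\psi_1\|<\infty$.
* Consistent estimators for fMA and fARMA models are given in [AK, K].
* For regression with independent observations, the optimal exponent is $\beta/(2\beta+a+1)$ [HH, BM]. Pham and Panaretos [PP] treat lagged regression with errors independent of the regressor process, which excludes (1).

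I know of no earlier minimax result for infinite-order functional autoregressions or for functional moving averages.

## 2. New results

### Assumptions

Fix $a>1$, $\beta>0$ and $M\ge2$.

**(A1)** The sequence $(\varepsilon_t)$ is centered and uncorrelated, with injective covariance $\Sigma=\sum_k\sigma_ke_ke_k^*$. Both (1) and $X_t=\sum_{j\ge0}\phi_j\varepsilon_{t-j}$ hold, with $\phi_0=I$, $\sum_j\|\psi_j\|\le M$ and $\sum_j\|\phi_j\|\le M$.

**(A2)** Fourth moments exist, and there is $\kappa:\mathbb Z^3\to[0,\infty)$ with $\sum_h\kappa(h)\le M$ such that, for all $t$, $h$ and $u_0,\dots,u_3\in H$,
$$\big|\operatorname{cum}\big(\langle\varepsilon_t,u_0\rangle,\langle\varepsilon_{t+h_1},u_1\rangle,\langle\varepsilon_{t+h_2},u_2\rangle,\langle\varepsilon_{t+h_3},u_3\rangle\big)\big|\le\kappa(h)\prod_{i=0}^3\|\Sigma^{1/2}u_i\|.$$

**(A3)** $M^{-1}k^{-a}\le\sigma_k\le Mk^{-a}$ for all $k$.

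**(A4)** The function $\psi(z)=\sum_j\psi_jz^j$ satisfies $\sup_{|z|=1}|\psi(z)|_\beta\le M$, where
$$|B|_\beta^2=\sum_{k,l}(k^{2\beta}+l^{2\beta})|\langle Be_k,e_l\rangle|^2 .$$

Condition (A2) holds, for suitable $M$, for independent innovations with $\mathbb E\langle\varepsilon_t,u\rangle^4\le C\langle\Sigma u,u\rangle^2$. It also allows dependent white noise.

Condition (A4) holds if $\sum_j|\psi_j|_\beta\le M$. It uses the two-sided Sobolev weights of [KRA], but in a basis that does not depend on the number of lags. Proposition 4 shows why their basis has to be changed.

Among the processes satisfying (A1)–(A4), consider the classes
$$\mathcal G_\rho:\ \|\psi_j\|_2\le M\rho^j\ \text{ for all }j,\qquad\qquad \mathcal P_s:\ \sum_jj^{2s}\|\psi_j\|_2^2\le M^2.$$
Here $0<\rho<1$, and we require
$$s>\frac12\ \text{ if }\beta\ge a,\qquad s>\frac{a+\beta}{a+2\beta+1}\ \text{ if }\beta<a. \tag{2}$$
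The second threshold lies in $(1/2,1)$, so every $s\ge1$ is allowed.

Given (A2) and (A3), an fARMA process $\alpha(\mathsf B)X=b(\mathsf B)\varepsilon$ lies in some $\mathcal G_\rho$, for some $M$, under two conditions: the polynomials $\alpha(z)$ and $b(z)$ are invertible for $|z|\le1$, and their nonconstant coefficients have finite $|\cdot|_\beta$ norm. Here $\mathsf B$ is the backshift and $\alpha(0)=b(0)=I$. Indeed, the identities $\psi=b^{-1}(b-\alpha)=(b-\alpha)-(b-I)\psi$ give the two halves of (A4), and analyticity gives geometric decay.

Define the rates
$$\delta_N=\begin{cases}(\log N/N)^{\beta/(2\beta+a+1)}&\text{on }\mathcal G_\rho,\\[2pt] N^{-1/(2+(a+1)/\beta+1/s)}&\text{on }\mathcal P_s,\end{cases}\qquad\quad \delta_N^\circ=N^{-\beta/(2\beta+a+1)}.$$

### The estimator

Given a target rate $\delta$, put $r=\beta/a$, $m=\lceil r\rceil$, $K=\lceil\delta^{-1/\beta}\rceil$ and $\theta=K^{-a}$. We fit $P$ lags and keep the first $L$.

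| Class | $L$ | $P$ |
|---|---|---|
| $\mathcal G_\rho$ | $\lceil\log N/\log(1/\rho)\rceil$ | $2L$ |
| $\mathcal P_s$, $\beta\ge a$ | $\lceil\delta^{-1/s}\rceil$ | $2L$ |
| $\mathcal P_s$, $\beta<a$ | $\lceil\delta^{-1/s}\rceil$ | $\lfloor N/2\rfloor$ |

Let $d_j=\min\{1,(2L/j)^s\}$ for $j\ge1$, with the convention $s=a$ on $\mathcal G_\rho$. Put $Z_t=(d_jX_{t-j})_{j=1}^P\in H^P$. When $P=2L$, this is the ordinary stacked vector. With $n=N-P$, set
$$\hat T=\frac1n\sum_{t=P+1}^NZ_tZ_t^*,\qquad\hat\Gamma=\frac1n\sum_{t=P+1}^NX_tZ_t^*,$$
$$\hat W_0=0,\qquad\hat W_i=(\hat\Gamma+\theta\hat W_{i-1})(\hat T+\theta)^{-1}. \tag{3}$$
Let $\hat\psi_j$ be the $j$th block of $\hat W_m$ for $j\le L$, and zero for $j>L$. As in [KRA], put $\hat\phi_0=I$ and $\hat\phi_j=\sum_{h=1}^j\hat\psi_h\hat\phi_{j-h}$. The estimator uses neither $\Sigma$ nor its eigenvectors.

### Statements

**Theorem 1 (the whole sequence).** Let $\mathcal F$ be $\mathcal G_\rho$ or $\mathcal P_s$, and take $\delta=\delta_N$. Uniformly over $\mathcal F$,
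$$\sum_{j\ge1}\|\hat\psi_j-\psi_j\|_2^2+\sum_{j\ge1}\|\hat\phi_j-\phi_j\|_2^2=O_{\mathbb P}(\delta_N^2).$$
Conversely, there is $c>0$ such that, for all large $N$,
$$\inf_{\check\Psi}\sup_{\mathcal F}\mathbb P\big(\|\check\Psi-\Psi\|_2\ge c\delta_N\big)\ge\tfrac12,$$
where the infimum is over all estimators. The same lower bound holds for $(\phi_j)_{j\ge1}$.

In particular, the logarithm on $\mathcal G_\rho$ is necessary. It disappears for individual operators.

**Theorem 2 (fixed lags).** Take $\delta=\delta_N^\circ$. For each fixed $j$, uniformly over $\mathcal G_\rho$,
$$\|\hat\psi_j-\psi_j\|_2+\|\hat\phi_j-\phi_j\|_2=O_{\mathbb P}(\delta_N^\circ).$$
A matching lower bound for $\psi_1=\phi_1$ holds among the Gaussian members of $\mathcal G_\rho$ that are both fAR(1) and fMA(1). Hence $\delta_N^\circ$ is the minimax rate for the coefficients of the fAR processes, and of the fMA processes, of bounded order in $\mathcal G_\rho$.

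The estimator of [KRA] with $P$ lags is, after rescaling its ridge parameter by $N/n$,
$$\hat\Psi^{\rm KRA}=\hat\Gamma(\tilde T+\vartheta)^{-1}\tilde\Pi,\qquad\tilde T=\hat T+n^{-1}Z_{N+1}Z_{N+1}^*.$$
Here $Z_t$ is unweighted, and $\tilde\Pi$ projects onto $k_N$ leading eigenvectors of $\tilde T$, with ties broken arbitrarily.

**Theorem 3 (the estimator of [KRA], retuned).**

(a) On $\mathcal G_\rho$, and on $\mathcal P_s$ when $\beta\ge a$, take $\delta=\delta_N$, $k_N\asymp LK$ and $0<\vartheta=O(\theta\delta)$. Then $\|\hat\Psi^{\rm KRA}-\Psi\|_2=O_{\mathbb P}(\delta_N)$ uniformly.

(b) Let $X$ be an fAR($p$) process satisfying (A1)–(A3) and the Sobolev condition of [KRA, Assumption 3.4] for $p$ lags. Take $P=p$, $\delta=\delta_N^\circ$, $k_N\asymp K$ and $0<\vartheta=O(\theta\delta)$. Then the error is $O_{\mathbb P}(\delta_N^\circ)$.

For example, take [KRA, Example 3.1] with Brownian innovations ($a=2$) and operator eigenvalues of order $k^{-13/2}$. The rate stated there is about $N^{-1/4}$. Theorem 3 gives $N^{-2/5+\epsilon}$ for every $\epsilon>0$.

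For a growing number of lags, the Sobolev condition of [KRA] turns out to be degenerate.

**Proposition 4.** Assume (A1). Let $(c_i(L))_i$ be an orthonormal eigenbasis of the covariance of $(X_{-1},\dots,X_{-L})$, ordered by decreasing eigenvalue, and let $\Psi_L=(\psi_1,\dots,\psi_L)$. If
$$\liminf_{L\to\infty}\sum_ii^{2\beta}\|\Psi_Lc_i(L)\|^2<\infty,$$
then $\Psi=0$.

Assumption 3.4 of [KRA] implies this hypothesis. Among causal processes, their Theorem 3.1 with $L\to\infty$ therefore covers only white noise, and their Example 3.1 does not satisfy that assumption. The assumption at fixed order is not affected, and Theorem 3(b) improves the rate under it.

**Scope.** The tuning depends on the class parameters, as in [KRA]. For $\beta<a$, I do not prove the upper bound when $1/2<s\le(a+\beta)/(a+2\beta+1)$.

**Methods.** Long autoregressions go back to Berk [B], and (3) is iterated Tikhonov regularization [EHN]. Measuring perturbations relative to a regularized covariance is standard in kernel regression [CDV]. Lag-dependent ridge penalties appear for scalar processes in [S]. The main new step is Section 5, which controls the stacked covariance uniformly in the number of lags, without commutativity.

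Below, $C$ and $c$ denote positive constants that are independent of $N$ and uniform over the class, and $N$ is large.

## 3. Proof of Proposition 4

By (A1), the autocovariances are summable in norm. Hence $\mathcal C=(\mathbb EX_{-i}X_{-j}^*)_{i,j\in\mathbb Z}$ is a bounded nonnegative operator on $\ell^2(\mathbb Z;H)$. Put $\lambda=\|\mathcal C\|>0$. Let $\mathcal C_L$ be its compression to the coordinates $1,\dots,L$.

For each fixed $k$, we have $\lambda_k(\mathcal C_L)\to\lambda$. To see this, take a finitely supported unit vector $x$ with $\langle x,\mathcal Cx\rangle>\lambda-\epsilon$. On the span of $k$ sufficiently separated translates of $x$, the Rayleigh quotient exceeds $\lambda-2\epsilon$. Now apply the min–max principle.

Suppose that the sum in the proposition is at most $D$ along a subsequence. Then $\|\Psi\|_2^2\le D$, and along that subsequence
$$\operatorname{tr}\Psi_L(\lambda-\mathcal C_L)\Psi_L^*=\sum_i(\lambda-\lambda_i(\mathcal C_L))\|\Psi_Lc_i(L)\|^2\le D(\lambda-\lambda_k(\mathcal C_L))+\lambda Dk^{-2\beta}.$$
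Extend $\Psi$ by zero to the indices $j\le0$. Letting $L\to\infty$ and then $k\to\infty$ gives $\operatorname{tr}\Psi(\lambda-\mathcal C)\Psi^*=0$. Since $\lambda-\mathcal C\succeq0$, it follows that $\Psi\mathcal C=\lambda\Psi$.

Block $0$ of this identity says that $\mathbb E(X_0-\varepsilon_0)X_0^*=0$. As $\varepsilon_0$ is uncorrelated with the past,
$$0=\mathbb E\|X_0-\varepsilon_0\|^2=\operatorname{tr}\Psi\mathcal C\Psi^*=\lambda\|\Psi\|_2^2.\qquad\blacksquare$$

## 4. The stochastic error

A *filter* is a Hilbert-valued process $U_t=\sum_ju_j\varepsilon_{t-j}$ with $\sum_j\|u_j\|<\infty$. Its transfer function is $u(z)=\sum_ju_jz^j$. Put
$$F(U)=\sup_{|z|=1}\|u(z)\Sigma^{1/2}\|_2^2.$$
Then $F^{1/2}$ is a seminorm, and $\mathbb E\|U_0\|^2\le F(U)$.

**Lemma 5.** Under (A2), any two filters satisfy
$$\mathbb E\Big\|\frac1n\sum_{t=t_0+1}^{t_0+n}(U_tV_t^*-\mathbb EU_tV_t^*)\Big\|_2^2\le\frac{M+2}{n}F(U)\,\mathbb E\|V_0\|^2.$$
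The roles of $U$ and $V$ on the right may be exchanged.

*Proof.* First let $U$ and $V$ be scalar, so that $u_j$ and $v_j$ are identified with vectors. The variance of $\sum_tU_tV_t$ equals
$$\sum_{t,t'}\mathbb E[U_tU_{t'}]\,\mathbb E[V_tV_{t'}]+\sum_{t,t'}\mathbb E[U_tV_{t'}]\,\mathbb E[V_tU_{t'}]+\sum_{t,t'}\operatorname{cum}(U_t,V_t,U_{t'},V_{t'}).$$
The second sum is the inner product of $\sum_tU_t\otimes V_t$ and $\sum_tV_t\otimes U_t$ in $L^2\otimes L^2$. By Cauchy–Schwarz it is at most the first sum.

Put $p_i=\|\Sigma^{1/2}u_i\|$ and $q_i=\|\Sigma^{1/2}v_i\|$. By multilinearity, (A2) and Cauchy–Schwarz, the third sum is at most
$$n\sum_h\kappa(h)\sum_ip_iq_{i-h_1}\sum_kp_kq_{k+h_2-h_3}\le nM\,\mathbb EU_0^2\,\mathbb EV_0^2.$$

For Hilbert-valued filters, sum these bounds over pairs of coordinates. The first sums add up to $\operatorname{tr}(\mathsf G_U\mathsf G_V)$, where $\mathsf G_U=(\mathbb E\langle U_t,U_{t'}\rangle)_{t,t'}$. This nonnegative Toeplitz matrix has symbol $\|u(z)\Sigma^{1/2}\|_2^2$, so its norm is at most $F(U)$. Finally, $\operatorname{tr}\mathsf G_V=n\mathbb E\|V_0\|^2$. ∎

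Define
$$T=\mathbb EZ_tZ_t^*,\quad\Gamma=\mathbb EX_tZ_t^*,\quad T_\theta=T+\theta,\quad R=\theta T_\theta^{-1},\quad V_t=T_\theta^{-1/2}Z_t.$$
Let $W_i$ be given by (3) with $(T,\Gamma)$ in place of $(\hat T,\hat\Gamma)$. Put $\eta_{i,t}=X_t-W_iZ_t$.

**Lemma 6.** Assume (A1)–(A3), $P\le N/2$, and $F(V)\le\nu$ with $\nu^2=o(N)$. For any fixed $m$:

(i) $\|\hat W_m-W_m\|_2=O_{\mathbb P}\big(\sqrt{\nu/(N\theta)}\big)$.

(ii) If also $F(\eta_i)\le C$ for $1\le i\le m$, then every deterministic orthogonal projection $J$ satisfies
$$\|(\hat W_m-W_m)J\|_2=O_{\mathbb P}(v_J),\qquad v_J^2=\frac{\operatorname{tr}(JTT_\theta^{-1}J)}{N\theta}.$$

*Proof.* Put
$$\mathcal E_i=\hat W_i-W_i,\qquad\Delta=T_\theta^{-1/2}(\hat T-T)T_\theta^{-1/2},\qquad\Xi_i=\hat\Gamma-\Gamma-W_i(\hat T-T).$$
Thus $\Xi_i$ is the centered average of $\eta_{i,t}Z_t^*$. The operator $W_i$ minimizes $B\mapsto\mathbb E\|X_t-BZ_t\|^2+\theta\|B-W_{i-1}\|_2^2$. By induction, $\mathbb E\|\eta_{i,t}\|^2\le\mathbb E\|X_t\|^2\le C$. Lemma 5 now gives
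$$\mathbb E\|\Delta\|_2^2\le C\nu^2/N\to0,\qquad\mathbb E\|\Xi_iT_\theta^{-1/2}\|_2^2\le C\nu/N.$$

Subtracting the two recursions yields
$$\mathcal E_i(\hat T+\theta)=\Xi_i+\theta\mathcal E_{i-1}. \tag{4}$$
Equivalently, $\mathcal E_iT_\theta^{1/2}(I+\Delta)=\Xi_iT_\theta^{-1/2}+\mathcal E_{i-1}T_\theta^{1/2}R$. Induction on the event $\|\Delta\|\le1/2$ gives
$$\|\mathcal E_iT_\theta^{1/2}\|_2=O_{\mathbb P}(\sqrt{\nu/N}). \tag{5}$$
This proves (i).

For (ii), write (4) as $\mathcal E_i=[\Xi_i-\mathcal E_i(\hat T-T)]T_\theta^{-1}+\mathcal E_{i-1}R$. With $Q_i=T_\theta^{-1}R^{m-i}J$, we obtain
$$\mathcal E_mJ=\sum_{i=1}^m\Big[\Xi_iQ_i-(\mathcal E_iT_\theta^{1/2})\,T_\theta^{-1/2}(\hat T-T)Q_i\Big].$$
Since $\mathbb E\|Q_i^*Z_t\|^2\le Nv_J^2$, Lemma 5 gives
$$\|\Xi_iQ_i\|_2=O_{\mathbb P}(v_J),\qquad\|T_\theta^{-1/2}(\hat T-T)Q_i\|_2=O_{\mathbb P}(\sqrt\nu\,v_J).$$
Combine these bounds with (5) and $\nu/\sqrt N\to0$. ∎

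## 5. The stacked covariance

On $\ell^2(\mathbb N;H)$ define
$$(Ax)_i=x_i-\sum_{h\ge1}\psi_hx_{i+h},\qquad(\Phi x)_i=\sum_{h\ge0}\phi_hx_{i+h},\qquad(Sx)_i=\Sigma x_i.$$
Take covariances of (1) with $\varepsilon_{t-j}$. Since $\Sigma$ has dense range, $\phi_j=\sum_{h=1}^j\psi_h\phi_{j-h}$. Thus the power series $I-\psi(z)$ and $\phi(z)=\sum_j\phi_jz^j$ are mutually inverse. Hence $\Phi=A^{-1}$, with $\|A\|\le1+M$ and $\|\Phi\|\le M$.

Let $\Pi_p$ project onto the first $p$ coordinates. Since $A$ and $\Phi$ are upper triangular, their compressions $A_p$ and $\Phi_p$ to $H^p$ are also mutually inverse. We keep the letter $S$ for its compressions. The covariance matrix of the whole past $(X_{t-j})_{j\ge1}$ is the bounded operator $T_\infty=\Phi S\Phi^*$.

**Lemma 7.** Assume (A1), (A3), and $\sum_hh^{2s}\|\psi_h\|^2\le C$ with $s>1/2$. Let $\tilde A$ have blocks $(d_i/d_j)A_{ij}$, and let $\tilde S=\operatorname{diag}(d_j^2\Sigma)_{j\ge1}$. For all sufficiently large $L$ and every $P$, we have $\|\tilde A\|\le C$, $T=B\tilde SB^*$ for some $B$ with $\|B\|\le2M$, and
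$$F(V)\le C\sum_{j,k\ge1}\min\{1,d_j^2(K/k)^a\}. \tag{6}$$
If $s=a$, then $F(V)\le CLK$, and $\lambda_k(T)\le C(L/k)^a$ for all $k$.

*Proof.* With $u=h/\max(i,2L)$,
$$0\le d_i/d_{i+h}-1\le(1+u)^s-1\le C\big[\min(1,h/L)+d_i(h/L)^s\big].$$
The norm of a block matrix is at most that of the scalar matrix of its block norms. Bound the contribution of the first term in the bracket by Young's inequality, and that of the second by the Frobenius norm. Since $\sum_id_i^2\le CL$,
$$\|\tilde A-A\|\le C\sum_h\min(1,h/L)\|\psi_h\|+CL^{1/2-s}.$$
The remaining sum is at most $C\big(\sum_h\min(1,h/L)^2h^{-2s}\big)^{1/2}$, which tends to zero by dominated convergence. For large $L$, therefore, $\|\tilde A-A\|\le1/(2M)$ and $\|\tilde A^{-1}\|\le2M$.

For $|z|=1$ let $e(z)=(d_jz^jI)_{j\ge1}$. Direct multiplication gives $\tilde Ae(z)\phi(z)=e(z)$. So $Z$ has transfer function $Be(z)$, where $B=\Pi_P\tilde A^{-1}$. Integrating over the circle gives $T=B\tilde SB^*$.

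It follows that $B(\tilde S+\theta)B^*\preceq4M^2T_\theta$, that is, $\|T_\theta^{-1/2}B(\tilde S+\theta)^{1/2}\|\le2M$. Hence
$$F(V)\le4M^2\sup_{|z|=1}\|(\tilde S+\theta)^{-1/2}e(z)\Sigma^{1/2}\|_2^2=4M^2\sum_{j,k}\frac{d_j^2\sigma_k}{d_j^2\sigma_k+\theta}.$$
This proves (6).

If $s=a$, then $\sum_jd_j^{2/a}\le CL$. Since $\sum_k\min\{1,(x/k)^a\}\le Cx$ for all $x>0$, the right side of (6) is at most $CLK$. Also, $\tilde S$ has at most $\sum_j(Md_j^2/x)^{1/a}\le CLx^{-1/a}$ eigenvalues that are at least $x$. This gives the bound on $\lambda_k(T)$. ∎

Put $\tau_p^2=\sum_{j>p}\|\psi_j\|_2^2$. Substitution shows that the tunings of Theorems 1 and 2 satisfy
$$\begin{gathered}\theta^r\asymp\delta,\qquad L\delta^2\to0,\qquad L^2K^2=o(N),\qquad L/(N\theta)\le C\delta^2,\\ \tau_L\le C\delta,\qquad\text{and}\qquad\tau_{P-L}\le CN^{-1/2}\ \text{ if }r<1.\end{gathered}\tag{7}$$
Let $W=(\psi_j/d_j)_{j\le P}$, and let $\pi_j$ be the $j$th coordinate map.

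**Proposition 8.** With these tunings:

(a) $\|W_i-W\|_2\le C\theta^{\min(r,i)}$ for each fixed $i\ge1$.

(b) $F(V)\le\nu$ for some $\nu$ with $\nu^2=o(N)$. If $P=2L$, one can take $\nu=CLK$.

(c) $\operatorname{tr}(\pi_jTT_\theta^{-1}\pi_j^*)\le CK$ for all $j\le L$.

*Proof.* By (A3) and (A4), both $\|\Sigma^{-r}\psi(z)\|_2$ and $\|\Sigma^{-r}\psi(z)^*\|_2$ are bounded on the circle. A block Toeplitz operator has norm at most the supremum norm of its symbol. Together with Parseval's identity, this gives
$$I-A=S^rB_1=B_2S^r,\qquad\Psi=GS^r,\qquad\|B_1\|+\|B_2\|+\|G\|_2\le C. \tag{8}$$
The population recursion gives
$$W_i-W=-WR^i+(\Gamma-WT)T_\theta^{-1}\sum_{l=0}^{i-1}R^l. \tag{9}$$
Since $\varepsilon_t$ is uncorrelated with the past,
$$\Gamma-WT=\mathbb E\zeta_tZ_t^*,\qquad\zeta_t=\sum_{j>P}\psi_jX_{t-j},\qquad\mathbb E\|\zeta_t\|^2\le\|T_\infty\|\tau_P^2. \tag{10}$$

**Case $r\ge1$.** Here $P=2L$ and $T=\Pi T_\infty\Pi$, where $\Pi=\Pi_P$. We first prove, uniformly in $P$, that
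$$\|S^ux\|\le C\|T^ux\|\qquad(x\in H^P,\ 0\le u\le r). \tag{11}$$

By (8) and $A\Phi=I$, we have $A_P\Pi\Phi=\Pi+S^r\Pi B_1\Pi^\perp\Phi$. Triangularity gives $\Pi^\perp\Phi\Pi=0$. Therefore
$$A_PTA_P^*=S+S^r\Theta S^r,\qquad\Theta=\Pi B_1\Pi^\perp T_\infty\Pi^\perp B_1^*\Pi\succeq0,\qquad\|\Theta\|\le C.$$
Since $A=I-B_2S^r$ and $A^*=I-B_1^*S^r$, we also have
$$\|S^uA_Px\|+\|S^uA_P^*x\|\le C\|S^ux\|\qquad(0\le u\le r). \tag{12}$$

Given $x$, put $y=\Phi_P^*x$ and $w=A_PTx=Sy+S^r\Theta S^ry$. With $Q=S^{2r-1}\succeq0$,
$$S^{r-1}w=(I+Q\Theta)S^ry.$$
The inverse
$$(I+Q\Theta)^{-1}=I-Q\Theta^{1/2}(I+\Theta^{1/2}Q\Theta^{1/2})^{-1}\Theta^{1/2}$$
has norm at most $1+\|Q\|\|\Theta\|$. Thus $\|S^ry\|\le C\|S^{r-1}w\|$. For $1\le u\le r$, it follows that
$$\|S^uy\|=\|S^{u-1}w-S^{u-1+r}\Theta S^ry\|\le C\|S^{u-1}w\|.$$
Apply (12) to $x=A_P^*y$ and to $w=A_PTx$. This gives
$$\|S^ux\|\le C\|S^{u-1}Tx\|\qquad(1\le u\le r). \tag{13}$$
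At $u=1$ this says $S^2\preceq CT^2$. The Löwner–Heinz inequality states that $0\preceq D\preceq D'$ implies $D^u\preceq D'^u$ for $0\le u\le1$. It gives (11) for $u\le1$. Induction on $\lceil u\rceil$ using (13) gives the remaining values.

In the other direction, $\Phi^*=I+\Phi^*B_1^*S^r$ implies
$$\|T_\infty x\|\le C\|S\Phi^*x\|\le C\|Sx\|. \tag{14}$$
Together with (11) and Löwner–Heinz, this yields $cS\preceq T\preceq CS$.

For (a), use (8) and (11):
$$\|WR^i\|_2\le\|G\|_2\|S^rR^i\|\le C\|T^rR^i\|\le C\theta^{\min(r,i)}.$$
Moreover $\Gamma-WT=\Psi\Pi^\perp T_\infty\Pi$. By (14), (11) and (7),
$$\|(\Gamma-WT)T_\theta^{-1}\|_2\le C\tau_P\|ST_\theta^{-1}\|\le C\tau_P\le C\theta^r.$$
Now (9) proves (a).

For (b), use $T_\theta\succeq c(S+\theta)$, the identity $\phi=I+\psi\phi$, and $\|\Sigma^{-1/2}\psi(z)\|_2\le C$:
$$F(V)\le CP\sup_{|z|=1}\|(\Sigma+\theta)^{-1/2}\phi(z)\Sigma^{1/2}\|_2^2\le CP\Big(1+\sum_k\frac{\sigma_k}{\sigma_k+\theta}\Big)\le CLK.$$
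Part (c) follows from $TT_\theta^{-1}=I-\theta T_\theta^{-1}\preceq CS(CS+\theta)^{-1}$.

**Case $r<1$.** For (b) on $\mathcal G_\rho$, apply Lemma 7 with $s=a$.

On $\mathcal P_s$, take $q\le1$ with $aq>1$ and $2sq>1$. Using $\min(1,x)\le x^q$ in (6) gives $F(V)\le\nu:=CLK^{aq}$. Since $L\asymp K^{\beta/s}$ and $N\asymp L^{1+2s}K^{a+1}$,
$$\nu^2/N\asymp K^{2aq-(a+1)-(2s-1)\beta/s}.$$
We may take $2aq$ arbitrarily close to $\max(2,a/s)$. We have $2<a+1$, and (2) is equivalent to $a/s<a+1+(2s-1)\beta/s$. So the exponent can be made negative. This proves (b).

For (a) and (c), let $Y=\Pi_L\tilde A\Pi_P:H^P\to H^L$. Lemma 7 gives $\|Y\|\le C$. This operator nearly recovers the innovations:
$$(YZ_t)_j=\varepsilon_{t-j}+\xi_j,\qquad\xi_j=\sum_{h>P-j}\psi_hX_{t-j-h}\qquad(j\le L).$$
By (7), $\mathbb E\|\xi\|^2\le CL\tau_{P-L}^2\le CL/N\le C\theta$. Taking covariances with $Z_t$ gives
$$YT=S\Phi_L^*\Pi_L+\mathbb E\xi Z_t^*. \tag{15}$$
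We use the following consequence of Cauchy–Schwarz, applied to each coordinate of $U$:
$$\|\mathbb EUU'^*\|_2^2\le\mathbb E\|U\|^2\,\|\mathbb EU'U'^*\|. \tag{16}$$

By (8), $\Psi_LA_L^*=G'S^r$ with $\|G'\|_2\le C$. Put $G_\theta=\Psi_LA_L^*(S+\theta)^{-1}$. Since $r<1$, we have $\theta\|G_\theta\|_2\le C\theta^r$. By (15),
$$\Psi_L\Pi_L=G_\theta(S+\theta)\Phi_L^*\Pi_L=G_\theta\big(YT-\mathbb E\xi Z_t^*+\theta\Phi_L^*\Pi_L\big).$$
Multiply on the right by $R$. We have $\|TR\|\le\theta$ and $\|RTR\|\le\theta$, so (16) gives $\|(\mathbb E\xi Z_t^*)R\|_2\le C\theta$. Hence
$$\|\Psi_L\Pi_LR\|_2\le C\theta\|G_\theta\|_2\le C\theta^r.$$

The norm $\|W-\Psi_L\Pi_L\|_2$ is at most $\tau_L$ on $\mathcal G_\rho$. On $\mathcal P_s$ it is at most $ML^{-s}$, because $1/d_j\le(j/L)^s$ for $j>L$. In both cases $\|WR^i\|_2\le C\theta^r$. Finally, (10), (16) and (7) give
$$\|(\Gamma-WT)T_\theta^{-1}\|_2\le C\tau_P\theta^{-1/2}\le C(N\theta)^{-1/2}\le C\theta^r.$$
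Now (9) proves (a).

For (c), let $Q$ project $H$ onto the closed span of $\{e_k:k>K\}$. Since $TT_\theta^{-1}\preceq I$ and $TT_\theta^{-1}\preceq T/\theta$,
$$\operatorname{tr}(\pi_jTT_\theta^{-1}\pi_j^*)\le2\|\pi_j-Q\pi_jY\|_2^2+2\theta^{-1}\mathbb E\|Q\pi_jYZ_t\|^2.$$
For $j\le L$ and $h\ge1$ we have $1/d_{j+h}\le h^s$. Therefore
$$\|\pi_j-Q\pi_jY\|_2^2\le K+\sum_hh^{2s}\|\psi_h\|_2^2\le CK.$$
The expectation is at most $2\sum_{k>K}\sigma_k+2\mathbb E\|\xi\|^2\le CK\theta$. This proves (c). ∎

## 6. Proofs of the upper bounds

We first check the extra hypothesis of Lemma 6(ii). Write $\eta_{i,t}=(X_t-WZ_t)+(W-W_i)Z_t$. By (A1) and (A3), $F(X-WZ)\le C$ and $F(Z)\le C\sum_jd_j^2\le CL$. Proposition 8(a) gives
$$F(\eta_i)\le C+CL\theta^{2\min(r,1)}.$$
This is bounded on $\mathcal G_\rho$, where $L\asymp\log N$. By (7), it is also bounded on $\mathcal P_s$ when $r<1$.

**Theorem 1.** The tuning satisfies $LK/(N\theta)\asymp\delta_N^2$. If $P=2L$, apply Lemma 6(i) with $\nu=CLK$. Otherwise apply Lemma 6(ii) with $J=\Pi_L$, using Proposition 8(b) and (c). In both cases $\|(\hat W_m-W_m)\Pi_L\|_2=O_{\mathbb P}(\delta_N)$.

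The first $L$ blocks of $W$ are $\psi_1,\dots,\psi_L$, and $m\ge r$. Hence
$$\|\hat\Psi-\Psi\|_2\le\|(\hat W_m-W_m)\Pi_L\|_2+\|W_m-W\|_2+\tau_L=O_{\mathbb P}(\delta_N).$$

Next, since $L\delta_N^2\to0$ and $s>1/2$,
$$\sum_j\|\hat\psi_j-\psi_j\|\le\sqrt L\,\|\hat\Psi-\Psi\|_2+\sum_{j>L}\|\psi_j\|=o_{\mathbb P}(1).$$
When the left side is at most $1/(2M)$, a Neumann series in the algebra of absolutely summable power series gives $\sum_j\|\hat\phi_j\|\le2M$. The identity $\hat\phi-\phi=\hat\phi(\hat\psi-\psi)\phi$ and Young's inequality then give
$$\Big(\sum_j\|\hat\phi_j-\phi_j\|_2^2\Big)^{1/2}\le2M^2\|\hat\Psi-\Psi\|_2.\qquad\blacksquare$$

**Theorem 2.** Apply Lemma 6(ii) with $J=\pi_j^*\pi_j$. By Proposition 8,
$$\|\hat\psi_j-\psi_j\|_2=O_{\mathbb P}\big(\sqrt{K^{a+1}/N}+K^{-\beta}\big)=O_{\mathbb P}(\delta_N^\circ).$$
The recursion for $\hat\phi_j$ transfers this rate by induction on $j$. ∎

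**Theorem 3(a).** Let $\tilde W_i$ be the iterates (3) computed with $\tilde T$. In the proof of Lemma 6, this replacement adds to $\Delta$ a term of mean norm at most $\nu/n$. It adds to $\Xi_iT_\theta^{-1/2}$ a term of mean norm at most $C\sqrt\nu/n$. So $\|\Delta\|=o_{\mathbb P}(1)$ and part (i) remain valid. Consequently,
$$\|\tilde W_i-\Psi\|_2=O_{\mathbb P}(\delta)\qquad(i=m,m+1). \tag{17}$$

We next locate the spectral cutoff. Since $T\succeq\Phi_PS\Phi_P^*$, we have $\lambda_k(T)\ge c\lceil k/P\rceil^{-a}$. We also have $\lambda_k(T)\le C(L/k)^a$, by Lemma 7 on $\mathcal G_\rho$ and by $T\preceq CS$ when $r\ge1$. Thus $\lambda_{k_N}(T)\asymp\theta$. The min–max principle gives
$$|\lambda_k(\tilde T)-\lambda_k(T)|\le\|\Delta\|(\lambda_k(T)+\theta).$$
With probability tending to one, therefore, all retained eigenvalues of $\tilde T$ are at least $c\theta$ and all discarded ones are at most $C\theta$.

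Now $\tilde W_i=\hat\Gamma g_i(\tilde T)$, where
$$g_i(\lambda)=\sum_{l=1}^i\frac{\theta^{l-1}}{(\lambda+\theta)^l},\qquad f(\lambda):=g_{m+1}(\lambda)-g_m(\lambda)=\frac{\theta^m}{(\lambda+\theta)^{m+1}}.$$
For a retained eigenvalue, $|\lambda^{-1}-g_m(\lambda)|=f(\lambda)(\lambda+\theta)/\lambda\le Cf(\lambda)$. For a discarded one, $g_m(\lambda)\le m/\theta\le Cf(\lambda)$.

Let $\hat\Psi^0$ denote $\hat\Psi^{\rm KRA}$ with $\vartheta=0$, the inverse being taken on the retained space. Summing over an eigenbasis of $\tilde T$ gives
$$\|\hat\Psi^0-\tilde W_m\|_2\le C\|\tilde W_{m+1}-\tilde W_m\|_2.$$
By (17), $\|\hat\Psi^0-\Psi\|_2=O_{\mathbb P}(\delta)$. Finally,
$$\|\hat\Psi^{\rm KRA}-\hat\Psi^0\|_2\le\|\hat\Psi^0\|_2\,\vartheta/(c\theta)=O_{\mathbb P}(\delta).\qquad\blacksquare$$

**Theorem 3(b).** Apply Lemma 7 with $s=a$, $P=p$ and a large constant $L\ge p$. It gives $F(V)\le CK$, where $K^2=o(N)$. Together with the eigenvalue lower bound above, it also gives $\lambda_k(T)\asymp k^{-a}$.

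The Sobolev condition of [KRA] implies $\sum_kk^{2\beta}\|Wc_k(p)\|^2<\infty$. Hence $W=GT^r$ for some Hilbert–Schmidt $G$. Since $\Gamma=WT$, identity (9) gives $\|W_i-W\|_2\le C\theta^r$ for $i=m,m+1$. So (17) holds with $\delta=\delta_N^\circ$, and the rest of the proof of (a) applies unchanged. ∎

**Remark.** Part of the improvement does not need (A2). On $\mathcal G_\rho$, replace (A2) by the covariance rates of [KRA, Assumption 3.3] for $P$ lags, and use their empirical operators in (3). Then $\|\Xi_i\|_2=O_{\mathbb P}(L^{3/2}N^{-1/2})$, and (4) gives $\|\mathcal E_i\|_2\le\theta^{-1}\|\Xi_i\|_2+\|\mathcal E_{i-1}\|_2$. The choice $\delta=(\log^3N/N)^{\beta/(2\beta+2a)}$ satisfies (7), and Proposition 8 does not use (A2). Hence $\|\hat\Psi-\Psi\|_2=O_{\mathbb P}(\delta)$ for this $\delta$.

## 7. Proofs of the lower bounds

Let the innovations be i.i.d. Gaussian with $\sigma_k=k^{-a}$, so that (A2) and (A3) hold. Keep $K=\lceil\delta^{-1/\beta}\rceil$. Choose the number $\ell$ of active lags as follows.

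* For Theorem 1 on $\mathcal P_s$, let $\ell=\lceil\delta^{-1/s}\rceil$.
* For Theorem 1 on $\mathcal G_\rho$, let $\ell=\lfloor\log(1/\delta)/\log(1/\rho)\rfloor$.
* For Theorem 2, let $\ell=1$.

In each case $N\delta^2\asymp\ell K^{a+1}$, $\ell\delta^2\to0$ and $\ell^2e^{-K}\to0$.

**The alternatives.** Let $\gamma=c_0\delta$, with $c_0$ small. For $\omega\in\{-1,1\}^{\ell\times K}$ put
$$\psi_j=e_1b_j^*,\qquad b_j=\frac{\gamma}{\sqrt{\ell K}}\sum_{k=1}^K\omega_{jk}e_{K+k}\qquad(j\le\ell),$$
and $\psi_j=0$ for $j>\ell$. All products $\psi_i\psi_j$ vanish. So $X_t=\varepsilon_t+\sum_j\psi_j\varepsilon_{t-j}$ solves (1), and $\phi_j=\psi_j$ for $j\ge1$.

Condition (A1) holds because $\sum_j\|\psi_j\|=\gamma\sqrt\ell\to0$. On $\mathcal P_s$ the lag condition follows from $\ell^{2s}\gamma^2\le Cc_0^2$. On $\mathcal G_\rho$ it follows from $\gamma\le\delta\le\rho^\ell$.

**Condition (A4) holds for at least half of the sign patterns.** Let $\omega$ be uniformly random. Put $p_k(z)=\sum_j\omega_{jk}z^j$ and $p=(p_1,\dots,p_K)$.

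A real Rademacher sum $U$ of variance at most $\ell$ satisfies $\mathbb Ee^{U^2/(4\ell)}\le\sqrt2$. Apply this to real and imaginary parts. By Cauchy–Schwarz, $\mathbb Ee^{|p_k(z)|^2/(8\ell)}\le\sqrt2$ for $|z|=1$. Independence in $k$ and Markov's inequality give
$$\mathbb P\big(\|p(z)\|^2>16\ell K\big)\le2^{K/2}e^{-2K}\le e^{-K}.$$
Take a union bound over $\ell^2$ equally spaced points of the circle, and use $\|p'(z)\|\le\ell^2\sqrt K$. With probability at least $1/2$,
$$\sup_{|z|=1}\|p(z)\|\le4\sqrt{\ell K}+\pi\sqrt K\le8\sqrt{\ell K}.$$
For these patterns, $|\psi(z)|_\beta^2\le128(2K)^{2\beta}\gamma^2\le M^2$ when $c_0$ is small.

**Packing.** By Hoeffding's inequality, a Hamming ball of radius $\ell K/4$ contains at most a fraction $e^{-\ell K/8}$ of all patterns. Greedy selection therefore gives $J\ge\frac12e^{\ell K/8}$ admissible patterns at mutual Hamming distance at least $\ell K/4$. The corresponding sequences satisfy $\|\Psi-\Psi'\|_2\ge\gamma$.

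**Information.** Enlarge the data by all $\langle X_t,e_k\rangle=\langle\varepsilon_t,e_k\rangle$ with $k\ge2$ and $t\in\mathbb Z$. Their law does not depend on $\omega$. Given them, the variables $\langle X_t,e_1\rangle$, $1\le t\le N$, are independent normals with variance one and means $\sum_j\langle b_j,\varepsilon_{t-j}\rangle$. The Kullback–Leibler divergence of each alternative from the model $\Psi=0$ is therefore at most
$$\frac N2\sum_j\langle b_j,\Sigma b_j\rangle\le\frac{N\gamma^2}{2K^a}\le Cc_0^2\ell K.$$

Fano's inequality [T, Chapter 2] states that if $J$ laws each have divergence at most $D$ from a common law, then every test among them has maximal error probability at least $1-(D+\log2)/\log J$. Here this is at least $1/2$ for small $c_0$ and large $N$.

Choosing the alternative nearest to an estimator defines such a test. Hence every estimator has error at least $\gamma/2$, with probability at least $1/2$, under some alternative.

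Since $\phi_j=\psi_j$, the same bound holds for the moving-average sequence. When $\ell=1$, the alternatives are both fAR(1) and fMA(1). This completes the proofs of Theorems 1 and 2. ∎
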